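\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmtool}[lemma]{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\bar p}

\title{The optimal average cost of the Hamilton cycle problem\\ in $G(n,p)$, for every $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit function $\tau(n,p)$ and a deterministic algorithm \emph{SLR} for the Hamilton cycle problem with the following property. For every $0<p=p(n)\le 1$, on input $G\sim G(n,p)$ it makes $(1+o(1))\tau$ edge queries and runs in time $O(\tau)$, in expectation. We also prove that every correct algorithm makes at least $(1-o(1))\tau$ queries in expectation. Above the Hamiltonicity threshold $\tau\sim n/p$, and below it $\tau=o(n/p)$. This improves on results of Alon and Krivelevich and of Anastos.
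\end{abstract}

\section{Introduction}\label{sec-intro}

To solve the \emph{Hamilton cycle problem} on a graph is to exhibit a Hamilton cycle in it, or to declare correctly that it has none. The problem is NP-hard, and the classical algorithm of Bellman \cite{BELL} and of Held and Karp \cite{HK} takes time $O(2^nn^2)$. Random inputs are much easier. Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{B84} proved that $G(n,p)$ is Hamiltonian with high probability (whp) when $np-\log n-\log\log n\to\infty$. Bollob\'as, Fenner and Frieze \cite{BFF} showed that a Hamilton cycle can then whp be found in polynomial time.

Our subject is the \emph{expected} cost of algorithms that must answer correctly on every input. The graph is given by its adjacency matrix, and reading one entry is called a \emph{query}. Finding $n$ edges takes $n/p$ queries on average, so this is a lower bound whenever $G(n,p)$ is likely to be Hamiltonian. Gurevich and Shelah \cite{GS} achieved expected time $O(n/p)$ for constant $p$, and Thomason \cite{THOM} did so for $p\ge 12n^{-1/3}$. Alon and Krivelevich \cite{AK} obtained $(1+o(1))n/p$ for $p\ge 70n^{-1/2}$, where the leading constant comes from counting queries.

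The best result since then is due to Anastos \cite{A1}, whose algorithm has expected time $O(n/p)$ for $p\ge 100\log n/n$. The arXiv version of \cite{A1} states this for $p\ge 5000/n$. In \cite{A2} he gave an algorithm that whp solves the problem with at most $(1+o(1))n/p$ queries, following work of Ferber, Krivelevich, Sudakov and Vieira \cite{FKSV}. Frieze \cite[Problem 22]{FRI} asks whether polynomial expected time is possible at all densities.

At and below the threshold, $n/p$ is no longer a lower bound, since an algorithm may stop as soon as it finds a vertex of degree at most $1$. We determine the true cost for every $p$. Let $\kappa>0$ be the solution of
\[
(1+\kappa)\log(1+\kappa)=e^{np}-1,
\]
and put
\[
\tau=\tau(n,p):=\frac1p\left(\int_0^n\frac{e^{-x/\kappa}}{2-e^{-px}}\,dx+\frac n2\,e^{-n/\kappa}\right).
\]

\begin{thm}\label{main}
Let $0<p=p(n)\le1$ and let $G\sim G(n,p)$.
\begin{itemize}
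\item[(a)] There is a deterministic algorithm which, given $n$ and $p$, solves the Hamilton cycle problem on every $n$-vertex graph, and which on $G$ makes $(1+o(1))\tau$ queries and runs in time $O(\tau)$, in expectation.
\item[(b)] Every algorithm, deterministic or randomized, that solves the Hamilton cycle problem on every graph makes at least $(1-o(1))\tau$ queries on $G$ in expectation.
\end{itemize}
\end{thm}

We always have $\tau=\Theta(\min\{n,\kappa\}/p)$, and $\kappa\sim e^{np}/(np)$ when $np\to\infty$. More precisely, for constant $\lambda>0$,
\[
\tau\sim\begin{cases}
n/p & \text{if } np-\log n-\log\log n\to\infty,\\[2pt]
\frac{n}{2p}\Big(e^{-\lambda}+\frac{1-e^{-\lambda}}{\lambda}\Big) & \text{if } np-\log n-\log\log n\to-\log\lambda,\\[4pt]
p^{-2}\int_0^\infty\frac{e^{-\lambda u}}{2-e^{-u}}\,du & \text{if } np-\log n\to-\log\lambda,\\[4pt]
\kappa/p & \text{if } np-\log n\to-\infty.
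\end{cases}
\]
Thus the bound of \cite{AK} holds all the way down to the Hamiltonicity threshold, and no further.

In the range $1/100\le np\le K$, where $K$ is an absolute constant, our \emph{time} bound uses the subexponential algorithm from a recent preprint of Koana, Kumabe and Nederlof \cite{KKN} (see also \cite{ELSX}). The query bounds, and the time bound for all other $p$, do not depend on it. Polynomial expected time for all $p$ could also be deduced by combining \cite{KKN} with the arXiv version of \cite{A1}. The point of Theorem \ref{main} is that it gives the optimal cost. For the record, it answers Frieze's question as follows.

\begin{corol}
The Hamilton cycle problem on $G(n,m)$ can be solved in expected time $O(n^4)$ for all $m$.
\end{corol}

Indeed, for $p=m/\binom n2>0$ the graph $G(n,p)$ has exactly $m$ edges with probability at least $n^{-2}$, and $\tau=O(n^2)$.

As in \cite{GS,THOM,AK}, our algorithm \emph{SLR} (scan, link, repair) has three components, each run only if its predecessors gave no answer:
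\begin{itemize}
\item \emph{SLR1} looks for a vertex of degree at most $1$. If it finds none, it reuses the edges it has seen to build a Hamilton cycle. It accounts for almost all of the expected cost.
\item \emph{SLR2} runs in polynomial expected time, and fails with probability at most $4^{-n}$ when $np\ge K$.
\item \emph{SLR3} is an exact algorithm.
\end{itemize}
The first two share a procedure based on P\'osa's rotations \cite{POS}. Its outline is due to Anastos \cite{A1}: set aside the non-expanding sets, cover them by exhaustive search, and rotate in the presence of artificial edges. We adapt it to run inside a small reservoir of vertices. The expression $\log(2-e^{-u})$, which underlies $\tau$, is known from the analysis of greedy matching by Dyer, Frieze and Pittel \cite{DFP}. The main step of our lower bound shows that no adaptive strategy beats this greedy rule.

Section \ref{sec-pre} collects preliminaries. Section \ref{sec-alg} describes \emph{SLR} and shows that it is correct. Parts (a) and (b) of Theorem \ref{main} are proved in Sections \ref{sec-time} and \ref{sec-lower}, and Section \ref{sec-rem} contains some final remarks.

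\section{Preliminaries}\label{sec-pre}

Logarithms are natural, $n$ is large, and we omit rounding where it is immaterial. We pass to subsequences of $n$ freely. Time is measured on a unit-cost RAM, and the few integer parameters that depend on $n$ and $p$ are regarded as given. We use the following notation.
\begin{itemize}
\item $V=[n]$, $d=np$ and $\bp=1-p$. The \emph{row} of a vertex is the set of pairs containing it.
\item A vertex is \emph{low} if its degree is at most $1$, and $q$ is the probability that a given vertex is low.
\item $\Gamma(X)$ is the set of vertices with a neighbour in $X$. Also $N(X)=\Gamma(X)\setminus X$ and $N[X]=\Gamma(X)\cup X$.
\item $f(x)=\frac x2+\frac1{2p}\log(2-e^{-px})$. Thus $f'(x)=1/(2-e^{-px})\in[\frac12,1]$ and $f^{-1}(j)=\frac1p\log\frac{1+e^{2pj}}2$.
\end{itemize}
We have $q\kappa\to1$ when $0.9\log n<d\le2\log n$, while $nq$ and $n/\kappa$ tend to $0$ for larger $d$. Also, $p\kappa\to0$ exactly when $d-\log n\to-\infty$. Consequently
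\begin{equation}\label{tau}
p\tau\sim\kappa\ \text{ if } p\kappa\to0,\qquad
p\tau\sim\int_0^nf'(x)e^{-qx}dx+\frac n2e^{-nq}\ \text{ if } d>0.9\log n .
\end{equation}

We use the inequalities of Chernoff, Azuma and Harris in their standard forms \cite{JLR}. We also use Wald's identity: the expected number of edges found by an algorithm is $p$ times its expected number of distinct queries. Finner's inequality \cite{FIN} states that if each pair of vertices affects at most two of the events $E_i$, then $\Pr[\bigcap_i E_i]\le\prod_i\Pr[E_i]^{1/2}$.

\begin{lemma}\label{ham}
Let $H$ be a graph on $n$ vertices.
\begin{itemize}
\item[(i)] \emph{(Bondy and Chv\'atal \cite{BC})} If $u,v$ have degree sum at least $n$ and $H+uv$ is Hamiltonian, then so is $H$.
\item[(ii)] \emph{(P\'osa \cite{POS}, see \cite{KRI})} If $|N_H(X)|\ge2|X|$ whenever $|X|\le n/4$, and $H$ has fewer than $n^2/32$ non-edges, then $H$ is Hamiltonian.
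\end{itemize}
\end{lemma}

\begin{thmtool}[{\cite[Theorem 1.2]{KKN}}]\label{kkn}
Hamiltonicity of an $n$-vertex directed graph can be decided deterministically in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$.
\end{thmtool}

\begin{defin}
A vertex set is \emph{linked} if it is connected in the graph that joins vertices at distance at most $2$ in $G$. The \emph{clusters} of a set $S$ are its maximal linked subsets. A \emph{cover} of $S$ is a linear forest in $G$ in which every edge meets $S$ and every vertex of $S$ has degree $2$.
\end{defin}

Distinct clusters $X,Y$ of a set satisfy $N[X]\cap N[Y]=\emptyset$, so covers of the clusters combine to a cover of the set. If $G$ is Hamiltonian, then every set of fewer than $n/2$ vertices has a cover. The next lemma is essentially due to Thomason \cite{THOM}.

\begin{lemma}\label{cover}
Given the adjacency lists of a set $X$ of $k$ vertices, of total length $m$, one can find a cover of $X$, or determine that none exists, in time $O(10^k+km)$.
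\end{lemma}

\begin{proof}
Using augmenting paths, find a largest set $M$ of edges between $X$ and $N(X)$ with degrees at most $2$ in $X$ and at most $1$ in $N(X)$. Let $U\subseteq N(X)$ be the set of vertices met by $M$. Let $X'\subseteq X$ be the set of vertices reachable from $N(X)\setminus U$ by alternating paths. By maximality, each vertex of $X'$ has two $M$-partners. No vertex of $X\setminus X'$ is adjacent to such a partner, or to $N(X)\setminus U$.

Given a cover, replace the edges from each $x\in X'$ to $N(X)$ by equally many $M$-edges at $x$. The new edges are pendant, so we obtain a cover inside $X\cup U$, a set of at most $3k$ vertices. Such a cover corresponds to a sequence of distinct vertices that contains $X$, starts and ends in $U$, and in which consecutive vertices are adjacent unless both lie in $U$. Dynamic programming over subsets finds one in time $O(8^kk^2)$.
\end{proof}

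\begin{lemma}\label{count}
Let $B\subseteq V$, $b=|B|$ and $D=bp\ge1$, and let $k,L\ge1$. A given $k$-set $X$ satisfies $|N(X)\cap B|\le Lk$ with probability at most
$\pi:=\big(eD^Le^{-p(b-(L+1)k)}\big)^k$.
The expected number of linked $k$-sets with this property is at most $n(2ed)^{2k}\pi$.
\end{lemma}

\begin{proof}
The probability is at most $\sum_{j\le Lk}\binom bj(kp)^j\bp^{\,k(b-k-j)}$, and $\sum_{j\le Lk}(Dk)^j/j!\le D^{Lk}e^k$. A linked $k$-set lies in a tree of $G$ with $t<2k$ vertices. The expected number of such trees is $\binom ntt^{t-2}p^{t-1}\le n(ed)^t$, and each contains at most $2^t$ sets. By Harris's inequality, conditioning on the presence of the tree does not increase the probability of the property.
\end{proof}

\section{The \emph{SLR} algorithm}\label{sec-alg}

Let $K$ be a sufficiently large absolute constant. On input $G$, the algorithm runs \emph{SLR1}. If that fails and $d\ge K$, it runs \emph{SLR2}. If there is still no answer, it runs \emph{SLR3}.

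\subsection{\emph{SLR1}}

\noindent\textbf{The sparse case, $d\le0.9\log n$.} Put $y=\log(1+\kappa)$, so that $ye^y=e^d-1$ and $0<y\le d$. Put $h=\lfloor(d-y)/p\rfloor$. For $v=1,2,\dots,n$, unless $v$ is marked, \emph{examine} $v$ as follows. Query the pairs $vw$ for $w=v+1,\dots,n,1,\dots,v-1$, marking every neighbour found. Abandon $v$ on finding a neighbour within the first $h$ queries, or on finding a second neighbour. If $v$ is never abandoned then it is low, and we declare $G$ non-Hamiltonian. If this happens for no $v$, fail.

\medskip
\noindent\textbf{The dense case, $d>0.9\log n$.} Put $b=\lceil d^{1/4}/p\rceil$ and $h=\lceil d^{1/8}/p\rceil$. Split the last $10b$ vertices into sets $A$ and $B$ of sizes $9b$ and $b$. Split the other vertices into two intervals $V_1,V_2$ whose sizes differ by at most $1$.

\begin{itemize}
\item[\textbf{Step 1.}] (Scan.) Go through $V_1$ and then $V_2$ in increasing order, building a matching. On reaching an unmatched vertex $v$, leave the current interval if fewer than $h$ unmatched vertices follow $v$ in it. Otherwise $v$ \emph{searches}: query it against the next $h$ unmatched vertices in order, and match it to the first neighbour found. If there is none, the search \emph{fails} and we read the whole row of $v$. If $v$ turns out to be low, stop and declare $G$ non-Hamiltonian.

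\item[\textbf{Step 2.}] (Link.) Call the matching edges and the unmatched vertices of $V_1\cup V_2$ \emph{pieces}, and orient each piece. Start a path with a piece in $V_1$, and repeat the following. If the last vertex of the current path lies in $V_i$, query it against the first vertices of the unused pieces in $V_{3-i}$ until an edge is found, and append that piece. If no edge is found, start a new path with an unused piece in $V_{3-i}$. Finish when $V_{3-i}$ has no unused piece. Let $F_0$ be the spanning linear forest formed by these paths, the unused pieces and the isolated vertices $A\cup B$.

\item[\textbf{Step 3.}] Run $\mathit{Repair}(A,B,F_0)$, described below.
\end{itemize}
With linked lists, the sparse case and Steps 1 and 2 take constant time per query, plus $O(n)$.

\subsection{\emph{SLR2} and the procedure \emph{Repair}}

\emph{SLR2} is the call $\mathit{Repair}(V\setminus B,B,F_0)$, where $|B|=\lfloor n/10\rfloor$ and $F_0$ has no edges.

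In general, \emph{Repair} receives disjoint sets $A,B$ with $|B|=b$ and $9b\le|A|\le10b$. It also receives a spanning linear forest $F_0\subseteq G$ in which the vertices of $A\cup B$ are isolated. Put $s=\lfloor b/1000\rfloor$. The procedure maintains a set $S$, initially empty, and fails as soon as $|S|>s$. Throughout, $C$ denotes $B\setminus N[S]$.

\begin{itemize}
\item[\textbf{Step R1.}] Call a vertex outside $S$ \emph{active} if it has degree at most $1$ in $F_0$, or lies in $N[S]$, or is adjacent in $F_0$ to $N[S]$. Read the pairs between the active vertices and $B$. While some active vertex has at most $100$ neighbours in $C$, add it to $S$, read its row, and update this information.

\item[\textbf{Step R2.}] Apply Lemma \ref{cover} to each cluster of $S$. If some cluster has no cover, declare $G$ non-Hamiltonian. Otherwise let $F'$ be the union of the covers, so that $|V(F')|\le3|S|$. Obtain a linear forest $F$ from $F_0$ by deleting all edges that meet $V(F')$ and adding $F'$. Let $W$ be the set of vertices of degree at most $1$ in $F$; all of them are active. The two ends of each non-trivial path of $F$ form a \emph{rigid} pair.
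\end{itemize}

Before the next step we need some definitions. We consider linear and cyclic orderings of $W$, called \emph{paths} and \emph{tours}, in which every rigid pair is consecutive. Every other consecutive pair is labelled either as an edge of $G$ or as a \emph{gap}. A tour without gaps yields a Hamilton cycle of $G$.

Let $x_1\dots x_m$ be a path with fixed end $x_1$, and suppose that $x_ix_{i+1}$ is not rigid. The \emph{rotation with pivot $x_i$} produces the path $x_1\dots x_ix_m\dots x_{i+1}$, with free end $x_{i+1}$. It is a \emph{real rotation} if $x_ix_m\in E(G)$. It is a \emph{gap rotation} if $x_ix_{i+1}$ is a gap, and then we label $x_ix_m$ as a gap. Neither kind increases the number of gaps. Vertices of $(A\cup B)\setminus V(F')$, which include those of $C$, lie in no rigid pair and can always serve as pivots.

The subroutine $\mathit{Expand}(P)$ takes a path $P$ with a fixed end. It builds sets $X_0\subseteq X_1\subseteq\cdots$ of free ends, storing one path for each end.
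\begin{itemize}
\item $X_0$ consists of the free end of $P$ and the ends obtained from $P$ by one gap rotation.
\item While $|X_i|<3s$, obtain $X_{i+1}$ by adding all ends produced from the stored paths by one real rotation with pivot in $C$. If $|X_{i+1}|<2|X_i|$, then \emph{stall} and return $X_i$.
\item Once $|X_i|\ge3s$, form one more set $X_{i+1}$. This time use real rotations of the paths whose free end is in $B$, with pivots in $A\setminus V(F')$. Return $s$ ends in $X_{i+1}\cap A$ if there are that many. Otherwise \emph{Repair} fails.
\end{itemize}

\begin{itemize}
\item[\textbf{Step R3.}] Start from a tour in which all non-rigid consecutive pairs are gaps, with no pair yet \emph{tested}. While the tour has a gap, perform the following \emph{round}. If more than $s^2/4$ pairs have been tested, fail. Otherwise delete a gap and apply \emph{Expand} to the resulting path. Among the $s$ ends returned, choose one, $u$, that lies in the fewest tested pairs. Apply \emph{Expand} to its path, now with $u$ as the fixed end. Test (that is, query) the untested pairs $uw$, with $w$ among the $s$ new ends, until an edge is found. Such an edge closes the path of $w$ into a new tour with fewer gaps. If no edge is found, the round is \emph{wasted} and the tour is unchanged. When no gap remains, return the Hamilton cycle.

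\item[\textbf{Step R4.}] This step is entered only if \emph{Expand} stalls, returning a set $X$. Add to $S$ a cluster $X'$ of $X$ with $|\Gamma(X')\cap C|<6|X'|$, and go back to Step R1.
\end{itemize}

Call a set $X$ \emph{weak} if $|N[X]\cap B|\le101|X|$.

\begin{lemma}\label{sound}
The procedure \emph{Repair} is well defined and terminates, and any answer it gives is correct. Moreover:
\begin{itemize}
\item[(i)] if \emph{Expand} stalls with $X$, then $|X|<3s$ and $|\Gamma(X)\cap C|<6|X|$;
\item[(ii)] at all times $|S|\le4s$ and every cluster of $S$ is weak, so $S$ is weak too;
\item[(iii)] every wasted round tests at least $s/2$ new pairs.
\end{itemize}
\end{lemma}

\begin{proof}
We first recall P\'osa's observation:
\begin{itemize}
\item[$(*)$] If an allowed pivot $z$ is adjacent to an end $x\in X_i$ that is being rotated, then $z$ or one of its neighbours on $P$ lies in $X_{i+1}$.
\end{itemize}
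This is clear if $z$ is the free end of $P$. It also holds if a pair of $P$ at $z$ was broken on the way to the path of $x$, since one vertex of that pair then became an end. Otherwise $z$ has the same neighbours on the path of $x$ as on $P$. The one that follows $z$ is either $x$ or the end produced by rotating at $z$.

By $(*)$, a stall gives $|\Gamma(X_i)\cap C|\le3|X_{i+1}|<6|X_i|$. This is (i). The cluster required in Step R4 exists because distinct clusters have disjoint neighbourhoods.

Each addition to $S$ is a linked set $X'$ with $|X'|\le 3s$ and $|N[X']\cap C|\le101|X'|$. It merges with some old clusters into a new cluster. Every vertex of $N[X']\cap(B\setminus C)$ lies in $N[Y]$ for one of these old clusters $Y$, so (ii) follows by induction.

In each round, $u$ lies in at most $2(s^2/4)/s=s/2$ tested pairs, which gives (iii). Hence Step R3 has $O(n)$ rounds. Step R4 enlarges $S$, so the procedure terminates. Finally, it declares $G$ non-Hamiltonian only when a set of at most $s<n/2$ vertices has no cover.
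\end{proof}

\subsection{\emph{SLR3}}

\emph{SLR3} reads the whole graph and applies Theorem \ref{kkn}, with each edge replaced by two opposite arcs. If $G$ is Hamiltonian, it finds a cycle by deleting edges one at a time for as long as Hamiltonicity is preserved. This takes time $2^{o(n)}$.

\section{Expected time complexity of \emph{SLR}}\label{sec-time}

We first bound the cost of looking for a low vertex. We then show that the rest of \emph{SLR1} makes about $n/(2p)$ queries, and that the other two components are negligible.

\subsection{Expected cost of the scans}

\begin{lemma}\label{sparse}
Let $d\le0.9\log n$. Then \emph{SLR1} makes at most $(1+o(1))\kappa/p$ queries in expectation, and it fails with probability at most $\exp(-ne^{-d}/4)$.
\end{lemma}

\begin{proof}
Consider the examination of a completely unread row. It ends in a declaration with probability
\[
\theta=\bp^{\,n-1}+(n-1-h)p\bp^{\,n-2}\sim e^{-d}(1+y).
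\]
Its expected number of queries is
\[
\zeta=\sum_{t=0}^{n-2}\big(\bp^{\,t}+(t-h)^+p\bp^{\,t-1}\big)\sim\frac1p\int_0^de^{-u}\big(1+(u-d+y)^+\big)du=\frac{e^{-d}}p\,(e^d+e^y-2-y).
\]
Since $e^d-1=ye^y$, the last bracket equals $(1+y)\kappa$. Hence $\zeta/\theta\sim\kappa/p$.

When an unmarked vertex $v$ is examined, its pairs to later vertices are unread, and all pairs already read in its row are non-edges. So, given the past, the examination ends in a declaration with probability at least $\theta$, and its expected cost is at most $\zeta+v$. Each examination marks at most two vertices. Thus the $i$-th examined vertex is at most $3i$, and failure requires at least $n/3$ examinations. The failure probability is therefore at most $(1-\theta)^{n/3}$, and the expected cost is at most
\[
\sum_{i\ge1}(1-\theta)^{i-1}(\zeta+3i)=\zeta/\theta+3/\theta^2.
\]
The second term is negligible, as $1/\theta=O(n^{0.9})$ and $\zeta=\Omega(n/\log n)$.
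\end{proof}

\begin{lemma}\label{dense}
Let $d>0.9\log n$. Step 1 makes at most $\frac{1+o(1)}p\int_0^nf'(x)e^{-qx}dx$ queries in expectation. The probability that it finds no low vertex is at most $\min\{e^{-nq}+o(1),\,2e^{-nq/3}\}$.
\end{lemma}

\begin{proof}
A search queries only unread pairs. Given the past, it fails with probability at most $e^{-d^{1/8}}$. Its expected cost, including the possible reading of the row, is at most $1/p+ne^{-d^{1/8}}\sim1/p$. Let $\sigma$ be the number of searches and $\varphi$ the number of failed ones. Then $\E\varphi=o(\E\sigma)$, and it suffices to bound $\E\sigma$.

If $d>2\log n$, then $nq\to0$ and the lemma follows from $2\sigma\le n+\varphi$. So assume $d\le2\log n$. Let $v^*$ be the vertex at which the scan stops, with $v^*=n$ if it finds no low vertex.

\medskip\noindent\emph{The position of $v^*$.} When the scan reaches an unmatched vertex $v$, fewer than $h$ later vertices are already matched. Indeed, the first of their partners queried all the other partners, and also $v$, during its search. So a search by $v$ stays within $(v,v+2h]$.

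Let $v$ be a vertex of $V_1$ or $V_2$ other than the last $2h$ of its interval. Let $E_v$ be the event that $v$ is low and has no neighbour $w$ with $|w-v|\le2h$. If $E_v$ holds, the scan stops at $v$ or earlier. As $h=o(n)$, any fixed number $k$ of these events hold together with probability $(1+o(1))q^k$. There are at least $(1-o(1))x-1$ such vertices $v\le x$. The method of moments and Finner's inequality now give, uniformly in $x\le n$,
\begin{equation}\label{stop}
\Pr[\text{no $E_v$ with $v\le x$ holds}]\le\min\{e^{-qx}+o(1),\,2e^{-qx/3}\}.
\end{equation}
Taking $x=n$ proves the second assertion.

\medskip\noindent\emph{The number of searches.} Consider one interval, numbered from $1$. For the analysis, let the scan run through all of it, cutting off searches at its end. Let $\ell_w$ be the number of searches by vertices in $[w]$ that have neither succeeded nor failed within $[w]$. These searches are determined by $G[[w]]$.

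With conditional probability $\bp^{\,\ell_w}$, none of them is by a neighbour of $w+1$. In that case $w+1$ searches and $\ell_{w+1}\le\ell_w+1$. Otherwise $\ell_{w+1}\le\ell_w-1$. Hence $Y_w=\bp^{-\ell_w}$ satisfies
\[
Y_{w+1}\le\bp\,Y_w+\bp^{-1}-\bp+\xi_{w+1},
\]
where the $\xi_i$ are martingale differences with $|\xi_{w+1}|\le3pY_w$. Iterating from $Y_0=1$ gives
\[
Y_w\le2-e^{-pw}+O(p)+\sum_{i\le w}\bp^{\,w-i}\xi_i .
\]
Stop the process when $Y$ first exceeds $3$. By Azuma's inequality, the last sum then exceeds $p^{1/3}$ with probability $\exp(-\Omega(p^{-1/3}))$. So with probability $1-n^{-\omega(1)}$ the process is never stopped, and $\ell_w\le p^{-1}\log(2-e^{-pw})+O(p^{-2/3})$ for all $w$.

Each of the first $w$ vertices either searches or is the partner found by one of these searches. So twice the number of their searches is at most $w+\ell_w$ plus the number of failed ones. For a completed interval the term $\ell_w$ can be dropped. Therefore $\sigma\le f(v^*)+\varphi/2+O(p^{-2/3})$ with probability $1-n^{-\omega(1)}$.

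Finally, $\E f(v^*)=\int_0^nf'(x)\Pr[v^*>x]\,dx$. By \eqref{stop}, this is at most $(1+o(1))\int_0^nf'(x)e^{-qx}dx$. The last integral is $\Theta(\min\{n,1/q\})$, which is much larger than $p^{-2/3}$.
\end{proof}

\subsection{Cost of linking}

When analysing Steps 2 and 3 we pretend that the scan never stops, so that we do not condition on its outcome. The matching then depends only on the pairs inside $V_1$ and inside $V_2$, and $F_0$ depends only on the pairs inside $V_1\cup V_2$.

\begin{lemma}\label{link}
Let $d>0.9\log n$. With probability $1-n^{-\omega(1)}$, Step 2 makes at most $(1+o(1))n/(2p)$ queries, and $F_0$ has at most $s/4$ components in $V_1\cup V_2$.
\end{lemma}

\begin{proof}
Note that $s=\Theta(n/d^{3/4})=\Omega(n^{1/4})$, and that $h$, $1/p$ and $ne^{-d^{1/8}}$ are all $o(s)$. Each claim below holds with probability $1-n^{-\omega(1)}$, by Chernoff's inequality.

At most $s/20$ searches fail, so at most $s/10$ vertices of $V_1\cup V_2$ are unmatched. Hence there are at most $n/2+s$ pieces, and the numbers of pieces in $V_1$ and $V_2$ differ by at most $s/20+1$. Step 2 queries distinct pairs between $V_1$ and $V_2$, and finds at most one edge per piece. This gives the bound on queries.

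When $k$ pieces are available, a new path is started with probability $\bp^{\,k}$, and each value of $k$ occurs at most twice. These probabilities sum to at most $2/p$, so at most $s/10$ new paths are started. Since the two intervals are used alternately, at most $s/20+2$ pieces remain unused.
\end{proof}

\subsection{General bounds for \emph{Repair}}

This subsection applies to both calls of \emph{Repair}. In both, $d\ge K$ and $D:=bp$ satisfies $d^{1/4}\le D\le d$. Apply Lemma \ref{count} with $L=101$. As $K$ is large, for $1\le k\le4s$ we get
\begin{equation}\label{weak}
\Pr[\text{a given $k$-set is weak}]\le e^{-Dk/3},\qquad
\E[\text{number of weak linked $k$-sets}]\le ne^{-Dk/4}.
\end{equation}

To implement \emph{Expand}, we store each path as the list of suffix reversals that produces it from $P$. After $t$ rotations, the successor of a given vertex can be found in time $O(t)$. If $P$ has $g$ gaps then $|X_0|\ge\max\{g,1\}$, and the sets $X_i$ double in size. So if $m$ edges of $G[W]$ meet $B$, then \emph{Expand} takes time
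\begin{equation}\label{expand}
O\Big((|W|+m)\Big(1+\log^+\frac{3s}{\max\{g,1\}}\Big)\Big).
\end{equation}

\begin{lemma}\label{rare}
Let $T$ be the running time of \emph{Repair}. If $\Pr[\mathcal E]\le n^{-6}$, then $\E[T\mathbf 1_{\mathcal E}]=o(1)$.
\end{lemma}

\begin{proof}
Let $Z$ be the maximum of $10^{|Y|}$ over all weak linked sets $Y$ with $|Y|\le s$, with $Z=1$ if there are none. There are at most $n$ passes through Steps R1--R4. By Lemmas \ref{cover} and \ref{sound} and by \eqref{expand}, $T=O(n^5+n^2Z)$. By \eqref{weak}, $\E Z^2\le2n$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{rounds}
There is an absolute constant $c>0$ for which the following hold.
\begin{itemize}
\item[(i)] With probability at least $1-e^{-cDb}$, \emph{Expand} never fails while $|W\setminus(A\cup B)|\le s$.
\item[(ii)] Fix $S$ with $|S|\le s$, and condition on all pairs not contained in $A\setminus S$. Suppose that Step R2 finds the covers and gives $|W|\le11b$. Then each round of Step R3 is wasted with conditional probability at most $e^{-ps/2}$, and the limit of $s^2/4$ tests is exceeded with probability at most $e^{-cDb}$.
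\end{itemize}
\end{lemma}

\begin{proof}
(i) With probability at least $1-2^{11b}e^{-Ds}$, every $s$ vertices of $B$ have at least $|A|-b\ge 8b$ neighbours in $A$. Assume this, and let $|X_i|\ge3s$. If $|X_i\cap A|\ge s$ we are done. Otherwise $|X_i\cap B|\ge s$, and $(*)$ gives $|X_{i+1}|\ge(8b-3s)/3\ge2b$. At least $2b-b-s\ge s$ of these ends lie in $A$.

(ii) The tests are the only pairs inside $A\setminus S$ on which Steps R2 and R3 depend. So their answers are independent, each positive with probability $p$. The first claim follows from Lemma \ref{sound}(iii). Each positive test removes a gap, so there are at most $11b$ of them. Since $ps^2/4=\Omega(Db)$ and $D$ is large, Chernoff's inequality gives the second claim.
\end{proof}

\subsection{Cost of \emph{Repair} in \emph{SLR1}}

\begin{lemma}\label{fast}
Let $d>0.9\log n$. With probability $1-o(n^{-6})$, Step 3 of \emph{SLR1} returns an answer after $o(n/p)$ queries and $O(n/p)$ time.
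\end{lemma}

\begin{proof}
Here $D\sim d^{1/4}$. With probability $1-o(n^{-6})$, the conclusions of Lemmas \ref{link} and \ref{rounds}(i) hold, together with the following properties.
\begin{itemize}
\item[(P1)] All degrees are at most $20d$, and every set of $11b$ vertices sends at most $100Db$ edges to $B$.
\item[(P2)] No weak set has size in $(n/d^{10},4s]$.
\item[(P3)] No weak linked set has size in $[40\log n/D,\,4s]$.
\item[(P4)] For $1\le k\le n/d^{10}$, no set of $7k$ vertices spans $50k$ edges.
\end{itemize}
Property (P1) follows from Chernoff's inequality and $\binom n{11b}\le(ed)^{11b}$. Property (P3) follows from \eqref{weak}. So does (P2), because $\binom nk\le(ed^{10})^k$ in its range and $D\max\{1,n/d^{10}\}\ge n^{1/44}$. For (P4), note that $kp\le(k/n)^{0.9}$ in its range. The failure probability is thus at most
\[
\sum_k\Big((n/k)^7(ekp/2)^{50}\Big)^k\le\sum_k\Big(O\big((k/n)^{38}\big)\Big)^k=o(n^{-6}).
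\]

By Lemma \ref{sound}(ii) and (P2), Step R1 ends with $|S|\le n/d^{10}$. By (P1), at most $10b+s/2+3(20d+1)|S|\le11b$ vertices are ever active. Using a counter for each of them, the step makes $O(b^2+n|S|)$ queries and takes time $O(n+b^2+n|S|)$.

If $S\neq\emptyset$ then $d\le n^{0.1}$. So by (P1) and (P3), Lemma \ref{cover} handles each cluster in time $O(n)$. If Step R2 finds the covers, then $|W|\le11b$ and $|W\setminus(A\cup B)|\le s/2+9|S|\le s$. In particular, \emph{Expand} does not fail.

Suppose that \emph{Expand} stalls with a set $X$ of size $k$. Then $S\cup X$ is weak and has at most $4s$ vertices, so $k\le n/d^{10}$ by (P2). Each vertex of $X$ has more than $100$ neighbours in $C$. Hence $X\cup(\Gamma(X)\cap C)$ has fewer than $7k$ vertices and spans at least $50k$ edges, contrary to (P4).

The event that Step R1 produces a given set $S$ does not depend on the pairs inside $A\setminus S$. So Lemma \ref{rounds}(ii) applies. With probability $1-n^{-\omega(1)}$ the limit on tests is not exceeded, and Step R3 finds a Hamilton cycle. Moreover, at least $k=\lceil b/\log n\rceil$ rounds are wasted with probability at most
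\[
\binom{12b}{k}e^{-psk/2}\le\big(12e\,\log n\cdot e^{-ps/2}\big)^k=n^{-\omega(1)},
\]
since $ps=\Omega((\log n)^{1/4})$.

By \eqref{expand} and (P1), the wasted rounds then take total time $O(b^2D)$. If a successful round leaves $g$ gaps, both of its calls to \emph{Expand} start with at least $g$ gaps. Different successful rounds have different values $g\le11b$. Summing \eqref{expand} over $g$ again gives $O(b^2D)$.

Altogether there are $O(b^2+n|S|)$ queries, and the time is $O(n+n|S|+b^2D)$. Both $n|S|$ and $b^2D$ are $o(n/p)$.
\end{proof}

\subsection{Probability of failure of \emph{SLR2}, and the total cost}

\begin{lemma}\label{robust}
If $d\ge K$, then \emph{SLR2} fails with probability at most $4^{-n}$.
\end{lemma}

\begin{proof}
Here $A\cup B=V$ and $Db=\Omega(dn)$. There are three ways to fail. First, $|S|$ may exceed $s$. This requires a weak set with size in $(s,4s]$, which by \eqref{weak} exists with probability at most $2^ne^{-Ds/3}$. Second, \emph{Expand} may fail, with probability at most $e^{-cDb}$. Third, the limit on tests may be exceeded. The run of Steps R2 and R3 is determined by $G$ and $S$. So by Lemma \ref{rounds}(ii) and a union bound over $S$, this has probability at most $2^ne^{-cDb}$. The sum of the three bounds is at most $4^{-n}$ when $K$ is large.
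\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Correctness follows from Lemma \ref{sound}. In the sparse case, \emph{SLR1} has the claimed cost by Lemma \ref{sparse} and \eqref{tau}, since $\tau=\Omega(n)$.

In the dense case, Lemmas \ref{link} and \ref{fast} apply outside an event of probability at most $n^{-6}$. By Lemma \ref{rare}, that event contributes $o(1)$ to the expected cost. Outside it, Steps 2 and 3 take at most $(1+o(1))n/(2p)$ queries and $O(n/p)$ time, and they are run only if the scan finds no low vertex. By Lemma \ref{dense} they contribute at most $\frac n{2p}e^{-nq}+o(\tau)$ queries. Here we use the first bound of that lemma if $nq$ is bounded, and the second if $nq\to\infty$. Adding the cost of Step 1 and using \eqref{tau}, we get at most $(1+o(1))\tau$ queries and $O(\tau)$ time.

In both cases \emph{SLR1} fails with probability at most $n^{-6}$, so \emph{SLR2} contributes $o(1)$ by Lemma \ref{rare}. Finally, \emph{SLR3} is reached with probability $e^{-\Omega(n)}$. This follows from Lemma \ref{robust} if $d\ge K$, and from Lemma \ref{sparse} if $d<K$. So it contributes $o(1)$ as well.
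\end{proof}

\section{The lower bound}\label{sec-lower}

By fixing its random choices, we may assume that the algorithm is deterministic. We may also assume that it never repeats a query. Let $Q$ be its number of queries, and let $G^*$ be the graph of all pairs that it has not found to be non-edges. To output a cycle, the algorithm must have found $n$ edges. To declare that there is no cycle, it needs $G^*$ to be non-Hamiltonian, since $G^*$ is consistent with all the answers.

\subsection{Below the connectivity threshold}

\begin{lemma}\label{lower1}
If $p\kappa\to0$, then $\E Q\ge(1-o(1))\kappa/p$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$, and put $r=\lfloor\varepsilon\min\{n,1/p\}\rfloor$ and $m=n-5r$. Then $\kappa=o(r)$ and $\kappa/p=o(r^2)$.

Call a vertex \emph{open} once an edge at it has been found or it has been in $r$ queries. A query $vw$ is \emph{owned} by $v$ if it is made when $v$ is open and $w$ is not. If its answer is positive, $w$ is a \emph{child} of $v$. Each query has at most one owner. Each vertex has at most one parent, which became open before it. Say that $v$ \emph{succeeds} if it owns at least $m$ queries and at most one of the first $m$ is positive.

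\medskip\noindent\emph{Whp some vertex succeeds.} We may assume that $\E Q\le\kappa/p$. By Markov's inequality and Wald's identity, whp $Q=o(r^2)$ and $o(r)$ edges are found. In that case $o(r)$ vertices become open, and $G^*$ must be non-Hamiltonian. Let $S$ be the set of vertices that are in at least $n/3$ queries. They are all open, so $|S|=o(r)$.

Suppose that no vertex succeeds. Then each $v\in S$ has two children or owns fewer than $m$ queries. In the latter case $v$ is in fewer than $m+2r$ queries, so it has at least $2r$ unqueried pairs to vertices that are not open. Give each such $v$ two of those vertices as additional children, using each vertex at most once.

Now go through $S$ in order of opening. For each vertex, choose the edges of $G^*$ to two of its children, or to just one if the edge to its parent has already been chosen. This gives a cover of $S$ in $G^*$. The vertices outside $S$ have degree at least $n/2$ in $G^*$. After adding all pairs among them, the cover extends to a Hamilton cycle. So $G^*$ is Hamiltonian by Lemma \ref{ham}(i), a contradiction.

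\medskip\noindent\emph{The price of a success.} Define $k>0$ by $(1+k)\log(1+k)=\bp(\bp^{-m}-1)$. The right side is at least $(1-11\varepsilon)(e^d-1)$, so $k\ge(1-11\varepsilon)\kappa$ by convexity. Let $Q_v$ be the number of queries owned by $v$. We claim that
\begin{equation}\label{price}
p\,\E Q_v\ge k\Pr[v\text{ succeeds}].
\end{equation}
Summing over $v$ then gives $p\,\E Q\ge(1-o(1))k$, which proves the lemma.

For $t\le m$, let $\alpha_t\bp^{\,t-1}$ be the probability that $v$ owns at least $t$ queries and the first $t-1$ are negative. Let $\gamma_tp\bp^{\,m-1}$ be the probability that $v$ succeeds and its $t$-th query is positive. Each new answer is independent of the past. Hence $\alpha_t$ is non-increasing and $\gamma_t\le\alpha_t$. For the same reason, for $t<i\le m$, the probability that $v$ owns an $i$-th query and that only the $t$-th of the earlier ones was positive is at least $\gamma_tp\bp^{\,i-2}$. Therefore
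\[
\E Q_v\ge\sum_{t\le m}\big(\alpha_t\bp^{\,t-1}+\gamma_t(\bp^{\,t-1}-\bp^{\,m-1})\big),\qquad
\Pr[v\text{ succeeds}]=\alpha_m\bp^{\,m}+p\bp^{\,m-1}\sum_{t\le m}\gamma_t.
\]
It follows that $p\,\E Q_v-k\Pr[v\text{ succeeds}]\ge\sum_t\alpha_t\phi_t-k\alpha_m\bp^{\,m}$, where
\[
\phi_t=p\bp^{\,t-1}-p\big((1+k)\bp^{\,m-1}-\bp^{\,t-1}\big)^+ .
\]
Comparison with an integral gives $p\sum_{j\ge0}(1+k-e^{pj})^+\le(1+k)\log(1+k)-\bp k$. Since $\bp^{-j}\ge e^{pj}$, we get
\[
\sum_{t\le m}\phi_t\ge1-\bp^{\,m}-\bp^{\,m-1}\big((1+k)\log(1+k)-\bp k\big)=k\bp^{\,m}.
\]
Both $\alpha_t$ and $\phi_t$ are non-increasing. So Chebyshev's sum inequality gives $\sum_t\alpha_t\phi_t\ge\alpha_mk\bp^{\,m}$, and \eqref{price} follows.
\end{proof}

\subsection{From the connectivity threshold upwards}

Now let $p\kappa$ be bounded away from $0$. If $nq\to0$, then $G$ is whp Hamiltonian \cite{KS,B84}, and Wald's identity gives $\E Q\ge(1-o(1))n/p\sim\tau$. So from now on we assume that $nq=\Omega(1)$. Then $d\sim\log n$, $q=O(p)$ and $p\tau=\Theta(1/q)$.

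\begin{lemma}\label{cert}
Fix $\varepsilon>0$. Whp, if $Q\le(1-\varepsilon)n/p$ then some low vertex is in at least $n/2$ queries.
\end{lemma}

\begin{proof}
Whp fewer than $n$ edges are found in the first $(1-\varepsilon)n/p$ queries. If the algorithm has stopped by then, $G^*$ is non-Hamiltonian and has at most $n/p=o(n^2)$ non-edges. By Lemma \ref{ham}(ii) there is a set $X$ with $|X|\le n/4$ and $|N_{G^*}(X)|<2|X|$. Then $|X|(n-3|X|)\le n/p$. So $|X|\le4/p$, and each vertex of $X$ is in at least $n-12/p$ queries.

Since $G\subseteq G^*$, some cluster $Y$ of $X$ has $|N_G(Y)|<2|Y|$. By Lemma \ref{count} with $B=V$ and $L=2$, the expected number of such linked sets with $2\le|Y|\le4/p$ is at most $n\sum_{k\ge2}(O(d^4e^{-d}))^k=o(1)$. So whp $Y$ is a single low vertex.
\end{proof}

Fix $T\ge2$, and put $h=\lceil T/p\rceil$ and $\eta=\bp^{\,h}\sim e^{-T}$. Implicit constants may depend on $T$. A vertex is \emph{live} until it receives a positive answer or has been in $h$ queries. It is \emph{selected} if its first $h$ answers are all negative. We shall see that the algorithm is unlikely to stop before it has selected a low vertex. The next lemma limits the rate at which vertices can be selected.

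\begin{lemma}\label{select}
Let $j=\Omega(1/p)$ and $j\le n$. Let $R$ be the set of vertices selected by any strategy in $t^*=j/p$ distinct queries. Then whp
\[
|R|\le(1+o(1))\frac{\eta}{1-2\eta}\,f^{-1}(j).
\]
\end{lemma}

\begin{proof}
Give each vertex $v$ a mass $M_v(t)$, starting from $M_v(0)=1$. While $v$ is live, a negative answer at $v$ divides its mass by $\bp$, and a positive answer sets it to $0$. Afterwards the mass does not change. Each $M_v$ is a martingale with values in $[0,1/\eta]$, and its increments have conditional variance $O(p)$. Selected vertices end with mass $1/\eta$.

\medskip\noindent\emph{Case 1: $pj\to\infty$.} The sum $\sum_v(M_v(t^*)-1)$ has mean $0$ and variance $O(j)$, so whp it is $o(j)$. Whp $(1+o(1))j$ edges are found, and only their endpoints can have mass below $1$. Hence $|R|(1/\eta-1)\le(2+o(1))j$. As $f^{-1}(j)\sim2j$, the claim follows.

\medskip\noindent\emph{Case 2: $pj=\Theta(1)$.} Now $t^*=O(p^{-2})$ and $|R|\le2t^*/h=O(1/p)$. Let $H_t$ be the graph on $R$ consisting of those pairs, among the first $t$ queries, that were queried while both vertices were live. A \emph{biclique} of $H_t$ is an ordered pair $(X,Y)$ of disjoint, possibly empty subsets of $R$ such that all pairs between $X$ and $Y$ are in $H_t$. Its \emph{weight} at time $t$ is
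\[
\prod_{v\in X\cup Y}\frac{pM_v(t^*)}{M_v(t)} .
\]
Each factor decreases from $p/\eta$ to $p$ as $t$ grows. Let $\beta_t$ be the total weight of the bicliques of $H_t$, and let $\beta_t^u$ be the weight of those containing $u$. Then
\begin{equation}\label{ends}
\beta_0=2(1+p/\eta)^{|R|}-1,\qquad\beta_{t^*}\le(1+2p)^{|R|}.
\end{equation}

Each pair $(X,Y)$ contributes an increasing indicator times a decreasing weight, and $(1+2p/\eta)^{|R|}=O(1)$. So as functions of $t$, both $\beta_t$ and $\beta_t^u/p$ have maximum and total variation $O(1)$. Similarly, the bicliques containing two given vertices have total weight $O(p^2)$. We show that $\beta_t$ essentially decays by a factor of at most $e^{-2p^2}$ per query.

Let $uw$ be the $t$-th query. Put $\omega_u=M_u(t^*)/M_u(t-1)$ if $u$ is live just before this query, and $\omega_u=1$ otherwise. Let $I_u$ be the indicator that $u$ is live at that moment and belongs to $R$. Define $\omega_w$ and $I_w$ in the same way.

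Below, sums run over the bicliques $(X,Y)$ of $H_{t-1}$ that avoid $u$ and $w$, and $\mathrm{wt}$ is their weight at time $t-1$. Let $\chi_u=1$ if $I_u=1$ and $(X+u,Y)$ is a biclique of $H_{t-1}$, and let $\chi_u=0$ otherwise. Define $\chi'_u$ likewise using $(X,Y+u)$, and define $\chi_w,\chi'_w$ in the same way.

The old bicliques lose weight at most $pI_u\beta^u_{t-1}+pI_w\beta^w_{t-1}$. Here
\[
I_u\beta_{t-1}^u=p\,\omega_u\sum\mathrm{wt}\cdot(\chi_u+\chi'_u)+O(p^2),
\]
and similarly for $w$. The new bicliques, which have $u$ and $w$ on opposite sides, have total weight
\[
\bp^{\,2}p^2\omega_u\omega_w\sum\mathrm{wt}\cdot(\chi_u\chi'_w+\chi'_u\chi_w).
\]
In the loss at $u$ write $1=\omega_w-(\omega_w-1)$, and do the same at $w$. Since $\chi_u+\chi'_w-\chi_u\chi'_w\le1$ and $\chi'_u+\chi_w-\chi'_u\chi_w\le1$, we obtain
\[
\beta_t-\beta_{t-1}\ge-2p^2\omega_u\omega_w\beta_{t-1}+pI_u\beta^u_{t-1}(\omega_w-1)+pI_w\beta^w_{t-1}(\omega_u-1)-O(p^3).
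\]

Let $Z_k$ be the sum of $\omega_u\omega_w-1$ over the first $k$ queries. For a vertex $u$ and $k\le h$, let $Z_{u,k}$ be the sum of $\omega_w-1$ over the first $k$ queries $uw$ at $u$, or over all of them if there are fewer. Multiply the last inequality by $e^{2p^2t}$, and sum over $t$. Summation by parts, with the bounds on total variation, gives
\begin{equation}\label{decay}
e^{2pj}\beta_{t^*}\ge\beta_0-O(p)-O(p^2)\Big(\max_k|Z_k|+\sum_{u\in R}\max_k|Z_{u,k}|\Big).
\end{equation}

It remains to show that the last bracket is $o(p^{-2})$ whp. Fix $k$. In $Z_k$, keep only the queries made by time $t$, and replace each $M_v(t^*)$ by $M_v(t)$. This defines an adapted process in $t$ that starts at $0$ and ends at $Z_k$. At each step at most one new term appears, and it has conditional mean $O(p)$. At most $2h$ old terms change, and these changes have conditional mean $0$, because no pair is queried twice. Each change is $O(p)$ after a negative answer and $O(1)$ after a positive one. Hence
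\[
\E Z_k^2=O\big(t^*ph^2+(pt^*)^2\big)=O(p^{-3}).
\]

The analogous process for $Z_{u,k}$ is a martingale whose increments have conditional variance $O(p)$. Each of its terms can change in at most $h$ steps. So $\E Z_{u,k}^2$ is at most a constant times the expected number of queries at $u$, and $\sum_u\E Z_{u,k}^2=O(p^{-2})$. By the Cauchy--Schwarz inequality, $\E\sum_{u\in R}|Z_{u,k}|=O(p^{-3/2})$.

Apply these two estimates at $O(p^{-1/4})$ equally spaced values of $k$. All terms are $O(1)$, so the intermediate values of $k$ add at most $O(p^{1/4}(t^*+h|R|))$. The bracket in \eqref{decay} therefore has expectation $O(p^{-7/4})$, as required.

Put $\rho=p|R|/\eta=O(1)$. By \eqref{ends} and \eqref{decay}, whp
\[
2e^\rho\le1+e^{2pj+2\eta\rho}+o(1)\le e^{2\eta\rho}(1+e^{2pj})+o(1).
\]
Hence $(1-2\eta)\rho\le pf^{-1}(j)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{lower1} and \eqref{tau}, only the case assumed in this subsection remains. Let $j=\Theta(1/q)$ with $j\le(1-\varepsilon)n$, and consider the first $j/p$ queries. If the algorithm stops earlier, continue with arbitrary new queries.

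Suppose that a vertex receives a positive answer within its first $h$ queries. At that moment its conditional probability of being low is at most $\bp^{\,n-1-h}=O(q/d)$. The expected number of such vertices is at most $2j$, so whp none of them is low. By Lemma \ref{cert}, therefore,
\[
\Pr[Q>j/p]\ge\Pr[\text{no selected vertex is low}]-o(1).
\]

Let $A_i$ be the event that the $i$-th selected vertex does not exist or is not low. Condition on the history up to its selection. The vertex is then low with probability $q'=\Pr[\mathrm{Bin}(n-1-h,p)\le1]\sim q/\eta$. Both $A_1\cap\dots\cap A_{i-1}$ and $A_i$ are increasing in the unqueried pairs. So Harris's inequality and induction give $\Pr[A_1\cap\dots\cap A_i]\ge(1-q')^i$. With Lemma \ref{select}, this yields
\[
\Pr[Q>j/p]\ge\exp\Big(-\frac{qf^{-1}(j)}{1-2\eta}\Big)-o(1).
\]
Harris's inequality also shows that $G$ has no low vertex at all with probability at least $(1-q)^n$. Thus $\Pr[Q>j/p]\ge e^{-nq}-o(1)$ as well.

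Now $p\,\E Q=\int_0^\infty\Pr[Q>j/p]\,dj$. Use the first bound for $j\le f(n)$, and the second for $f(n)<j\le(1-\varepsilon)n$. Restrict to $j\le\Lambda/q$ for a constant $\Lambda$, so that the $o(1)$ terms contribute $o(1/q)$ by bounded convergence. Then let $\Lambda,T\to\infty$ and $\varepsilon\to0$. Since $f(n)\sim n/2$, we obtain
\[
p\,\E Q\ge\int_0^{f(n)}e^{-qf^{-1}(j)}dj+\frac n2e^{-nq}-o(1/q).
\]
Substituting $j=f(x)$ and using \eqref{tau}, we see that the right side is $(1-o(1))p\tau$.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

We have determined the optimal expected number of queries for the Hamilton cycle problem in $G(n,p)$ up to a factor $1+o(1)$, and the optimal expected time up to a constant factor, for every $p$.

Theorem \ref{kkn} is used only to bound the running time of \emph{SLR3}. That component makes at most $n^2$ queries whichever exact algorithm it uses. It is reached with probability at most $4^{-n}$ when $np\ge K$, and also when $np\le1/100$, since then $1-\theta\le np$ in the proof of Lemma \ref{sparse}. In these two ranges the algorithm of \cite{BELL,HK} suffices. Theorem \ref{kkn} rests on the recent refutations of the Exponential Time Hypothesis, and it would be interesting to treat the remaining constant values of $np$ by direct combinatorial means.

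It is also natural to ask for the analogue of Theorem \ref{main} for random directed graphs. Our rotations reverse segments of the path, so the procedure \emph{Repair} does not carry over to that setting.

\end{document}
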